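\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newcommand\R{{\mathbb R}}
\newcommand\HH{{\mathbb H}}
\newcommand\PP{{\mathbf P}}
\newcommand\EE{{\mathbf E}}
\newcommand\car{{\mathbf 1}}
\newcommand\F{{\mathcal F}}
\newcommand\Em{{\mathcal E}}
\newcommand\Z{{\mathcal Z}}
\newcommand\eps{\varepsilon}
\newcommand\cro[1]{\langle #1\rangle}
\newtheorem{hypo}{Hypothesis}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Fluid limits of EDF networks]{Fluid limits of EDF networks with impatient customers and fixed deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study networks of Earliest Deadline First queues in which an impatient customer keeps the same deadline along its whole route. Atar and Shadmi left open the existence of a fluid limit for such networks. For Poisson input, exponential services, general patience laws and time-dependent rates, we prove that every acyclic network has a deterministic measure-valued fluid limit. It is given by a matching formula whose coefficients are mean rates of stationary queues. With feedback the statement is false: for every service distribution we construct a ring network that has no deterministic fluid limit along any subsequence.
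\end{abstract}
\maketitle

\section{Introduction}

A real-time packet usually crosses several routers, and the time it spends at each of them is taken from a single delay budget. A natural rule for each router is to serve the most urgent packet first and to drop those whose budget is exhausted. This is the hard version of the Earliest Deadline First (EDF) discipline; in the soft version late customers are kept. Exact computations are rarely possible for EDF, so one turns to scaling limits of the measure that records the residual time credits of the customers.

For one station these limits are well understood. Diffusion limits were obtained in \cite{DLS} for the soft discipline and in \cite{KLRS} for the hard one. Decreusefond and Moyal \cite{DM} proved a fluid limit theorem for the overloaded hard EDF queue with Poisson arrivals and exponential services. They assume that the buffer does not empty and that the smallest time credit has a continuous deterministic limit, and they check this for deterministic credits. Atar, Biswas and Kaspi \cite{ABK1} dispensed with these two conditions for renewal arrivals and services and a class of patience laws. Atar, Biswas, Kaspi and Ramanan \cite{ABKR} then covered more general patience laws and time-dependent rates by means of a measure-valued Skorokhod map. The many-server case is in \cite{ABK2}.

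The closest work on networks is that of Atar and Shadmi \cite{AS}. They prove fluid limits for soft EDF Jackson networks, and for hard ones in which the deadline is postponed at each change of station. They leave open the case of hard networks with \emph{fixed} deadlines, and they point out the obstacle: an overloaded station sends on customers that are about to expire, so that negligible changes in the deadlines may have visible effects downstream.

We answer this question positively for acyclic Markovian networks and negatively in general. Theorem~\ref{thm:fluid} extends the fluid limit theorem of \cite{DM} from one M/M/1/1+GI-EDF queue to any acyclic network of such queues with Poisson initial deadlines. The rates may depend on time, and nothing is assumed about loads, idle periods or smallest time credits. Theorem~\ref{thm:ring} shows that acyclicity cannot be dropped. Whatever the service distribution, a symmetric ring with constant rates can break its symmetry at the fluid scale, and a vanishing perturbation of its data destroys convergence in distribution. Nor can the Poisson assumption be replaced by a mere law of large numbers, even for two stations in tandem (Proposition~\ref{pro:tandem}). We do not treat acyclic networks with non-exponential services.

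The proof of Theorem~\ref{thm:fluid} works on two time scales. On the fluid scale, EDF is the greedy matching algorithm of Glover \cite{Glover}, and K\"onig's theorem gives a formula for the buffer content. (Optimality of EDF also underlies the uniqueness proof in \cite{ABKR}.) The capacity that enters this formula is what remains after serving the customers that arrive just before their deadline. It must be computed on the scale of a single service, as in the averaging principle of Hunt and Kurtz \cite{HK}. The main step is to show that on this scale each station is in a uniquely determined stationary regime, which we construct by the backward scheme of Loynes \cite{Loynes}. Random fluid limits are known for other networks, see for instance \cite{GBW}; in Theorem~\ref{thm:ring} they are caused by the losses.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:match} proves the matching formula. The network is defined in Section~\ref{sec:model} and studied on the scale of a service in Section~\ref{sec:local}. Section~\ref{sec:fluid} contains the fluid limit theorem and Section~\ref{sec:ring} the counterexample. The last section deals with one station and with two stations in tandem.

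\section{Preliminaries}\label{sec:prelim}

Finite measures carry the weak topology. For random quantities, limits and the symbol $o(n)$ are understood in probability unless we say otherwise. A Borel subset of $\R^2$ is an \emph{antichain} if it contains no two points $(s,x)$, $(s',x')$ with $s<s'$ and $x<x'$.

When time is magnified, some of the dates attached to a customer go to infinity. We therefore use the locally compact spaces
\[
\HH_d=[-\infty,+\infty]^d\setminus\{-\infty,+\infty\}^d .
\]
A \emph{configuration} is a finite list of Radon counting measures, its components, each on some $\HH_d$. Configurations of a given format form a Polish space for the vague topology. The group $\R$ acts on it by translating all coordinates together. A function of a configuration is \emph{local} if, for some $R$, it depends only on the points that have a coordinate in $[-R,R]$. Bounded continuous local functions determine weak convergence.

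We shall use the following consequences of the ergodic theorem. In a stationary configuration with finite intensities, select a family of points $v$, in a way that commutes with translations, whose $k$-th coordinate is finite. Its \emph{density} is the almost sure limit of $L^{-1}\#\{v: v_k\in[0,L]\}$, and is constant if the law is ergodic. Almost surely, either the family is empty, or its density is positive and the $v_k$ are unbounded in both directions. If two coordinates are finite, they define the same density, and all but $o(L)$ of the points with one of them in $[0,L]$ have both in $[0,L]$. This last fact follows by truncating the difference of the two coordinates.

\section{The matching formula}\label{sec:match}

This section is deterministic. A customer has an arrival time $a$ and a deadline $x>a$; its \emph{window} is $[a,x]$. Equal deadlines are ranked once and for all. A \emph{clock} is a locally finite set of times, the \emph{ticks}, none of which is an arrival time or a deadline. We consider two systems. In both, a customer still waiting at its deadline is lost.
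\begin{itemize}
\item In the \emph{station}, a customer that finds the server idle starts service at once, and the others wait. Each tick ends the current service, if any, and starts that of the waiting customer with the earliest deadline, if any.
\item In the \emph{clocked queue}, every customer waits, and each tick serves the waiting customer with the earliest deadline, if any.
\end{itemize}
All our comparisons rest on the implication
\begin{equation}\label{eq:mono}
S\subset S'\quad\Longrightarrow\quad S\setminus\{\min S\}\subset S'\setminus\{\min S'\}.
\end{equation}

\begin{lemma}\label{lem:comp}
Start both systems empty, with the same customers and clock. Let $S_t$ and $S'_t$ be the sets of waiting customers in the station and in the clocked queue. Then $S_t\subset S'_t$ and $|S'_t\setminus S_t|\le1$, and $S'_t$ is empty when the server of the station is idle.
\end{lemma}

\begin{proof}
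Each event preserves the three properties. An arrival at an idle server makes it busy and creates a difference of one customer. Other arrivals are added to both sets, and an expiring customer is removed from both. At a tick with $S\ne\emptyset$, both sets lose one element and \eqref{eq:mono} applies. A tick with $S=\emptyset$ empties $S'$.
\end{proof}

Join each customer to the ticks in its window. Glover's theorem \cite{Glover} states that, for finitely many customers, the clocked queue produces a matching of maximal size in this bipartite graph. What happens up to time $t$ to the customers with deadline at most $y$ depends neither on later ticks nor on later deadlines. Hence the number of these customers served by time $t$ is the maximal size $M(t,y)$ of a matching between them and the ticks up to $t$.

For a finite measure $\alpha(da,dx)$ on $\R_+^2$ and a locally integrable $c\ge0$, put
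\begin{equation}\label{eq:Delta}
\Delta_{\alpha,c}(t,y)=\sup_J\Bigl\{\alpha\bigl(a\le t,\ a<x\le y,\ [a,x\wedge t]\subset J\bigr)-\int_Jc\Bigr\},
\end{equation}
where $J$ runs over the finite unions of closed subintervals of $[0,t]$.

\begin{proposition}\label{pro:match}
Consider a sequence of clocked queues on $\R_+$. Suppose that the counting measure of the pairs $(a,x)$, divided by $n$, tends to a measure $\alpha$ carried by $\{a<x\}$, and that every bounded interval $I$ contains $n\int_Ic+o(n)$ ticks. If $t>0$ and $\alpha(a=t)=\alpha(x=y)=0$, then
\[
M^n(t,y)/n\longrightarrow\alpha(a\le t,\ x\le y)-\Delta_{\alpha,c}(t,y).
\]
\end{proposition}

\begin{proof}
Keep the customers with $a\le t$ and $x\le y$, and cut their windows at $t$. The normalized counting measure $w^n$ of these windows tends to a measure $w$ that does not charge windows of length zero. Write $w(\not\subset J)$ for the mass of the windows not contained in $J$. We must show that $M^n/n$ tends to $\inf_J\{\int_Jc+w(\not\subset J)\}$.

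Let $J'$ be the open $\eps$-neighbourhood of $J$ in $[0,t]$. A matched pair has its tick in $J'$ or its window not contained in $J'$. The latter condition is closed, so $\limsup M^n/n\le\int_{J'}c+w(\not\subset J)$. Let $\eps\to0$.

By K\"onig's theorem, some set of $M^n$ vertices covers all edges. Let $J^n$ be the union of the windows of length at least $\delta$ of the customers outside this cover. Every tick in $J^n$ is in the cover. So is every customer whose window has length at least $\delta$ and is not contained in $J^n$. Thus
\[
M^n/n\ \ge\ \#\{\text{ticks in }J^n\}/n+w^n(\not\subset J^n)-w^n(\text{length}\le\delta).
\]
As $J^n$ has at most $t/\delta$ components, every subsequence has a further subsequence along which their endpoints converge. Call the limit set $J$. Along it, the lower limit of the right side is at least $\int_Jc+w(\not\subset J)-w(\text{length}\le\delta)$. Let $\delta\to0$.
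\end{proof}

\section{The profile processes}\label{sec:model}

The network has $K$ non-preemptive EDF stations. After a service at $i$, a customer goes to $j$ with probability $p_{ij}$ and leaves with probability $1-\sum_jp_{ij}$, independently of everything else. Its deadline $x$ never changes. A customer that reaches a station at a time $a\ge x$ is \emph{late} and is lost there at once; the others are \emph{on time}. Initial customers are treated as arrivals at time $0$, in the order of their deadlines. The network is \emph{acyclic} if the stations can be numbered so that $p_{ij}=0$ for $j\le i$.

The \emph{exit time} $s$ of a customer at a station is the time at which it starts service or is lost there. It is served if and only if $s<x$. In the $n$-th network, where time is already divided by $n$, define
\[
\alpha^n_i=\frac1n\sum_{\text{arrivals at }i}\delta_{(a,x)},\qquad
\gamma^n_i=\frac1n\sum_{\text{services at }i}\delta_{(s,x)} .
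\]
As in \cite{DM}, the normalized \emph{profile} of station $i$ records the residual credits $x-t$ of the customers that are waiting there or have been lost there:
\begin{equation}\label{eq:profile}
\cro{\bar\nu^{i,n}_t,f}=\int_{a\le t}f(x-t)\,\alpha^n_i(da,dx)-\int_{s\le t}f(x-t)\,\gamma^n_i(ds,dx).
\end{equation}
The normalized buffer content and loss count are $\bar Q^{i,n}_t=\bar\nu^{i,n}_t((0,\infty))$ and $\bar P^{i,n}_t=\bar\nu^{i,n}_t((-\infty,0])$.

\begin{hypo}\label{hyp}
The following objects, for all stations $i$, are independent.
\begin{itemize}
\item The deadlines of the initial customers form a Poisson process on $(0,\infty)$ of intensity $nq^n_i$, and $q^n_i\to q_i$ in $L^1$.
\item The exogenous arrivals form a Poisson process of intensity $n\lambda^n_i$, and $\lambda^n_i\to\lambda_i$ in $L^1_{\rm loc}(\R_+)$.
\item Their initial time credits are i.i.d.\ copies of $D^n_i>0$, and $D^n_i$ converges in distribution to a variable $D_i$ with values in $(0,\infty)$.
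\item The clock is a Poisson process of intensity $n\mu^n_i$, and $\mu^n_i\to\mu_i$ in $L^1_{\rm loc}(\R_+)$, with $\mu_i>0$ almost everywhere.
\end{itemize}
\end{hypo}

Until the end of Section~\ref{sec:fluid}, Hypothesis~\ref{hyp} holds and $p_{ij}=0$ for $j\le i$. We fix a horizon $T$ and set $\lambda^n_i=0$, $\mu^n_i=1$ after $T$, which changes nothing on $[0,T]$. The total number of customers is then Poisson with mean $O(n)$, and the exogenous part of $\alpha^n_i$ tends to
\[
\alpha^{\rm ex}_i(da,dx)=\delta_0(da)\,q_i(x)\,dx+\lambda_i(a)\,da\,\PP[a+D_i\in dx].
\]

The \emph{type} of an initial customer consists of its station and its deadline. The type of any other customer consists of its entry station $j$, its entry time $a$ and a uniform variable $u\in(0,1)$. Its deadline is $a+D^n_j(u)$, where $D^n_j(\cdot)$ is the quantile function. Types form a Poisson process on a Polish space $\Z$, of intensity $n\eta^n$, and $\eta^n$ tends in total variation to a finite measure $\eta$. The deadline of type $z$ has a limit $x(z)$ for $\eta$-almost every $z$.

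For a Borel set $F\subset\Z$, the positive entry times of the customers with type in $F$ form a Poisson process whose intensity, divided by $n$, converges in $L^1$. The same is true of their deadlines. Indeed, the arrivals at $j$ contribute
\[
\int_0^1\lambda^n_j\bigl(x-D^n_j(u)\bigr)\,\car_F\bigl(j,x-D^n_j(u),u\bigr)\,du
\]
to the normalized intensity at $x$, and translations are continuous in $L^1$. We call \emph{epochs} the positive entry times, the deadlines and the ticks of all clocks. They are almost surely distinct, and their counting measure divided by $n$ converges on bounded intervals to an absolutely continuous measure.

The \emph{label} $\ell=(z,\pi)$ of a customer reaching station $i$ consists of its type and the list $\pi$ of the stations it has already visited. For quantities $v,v'$ attached to these customers, we write $v\approx v'$ if, for each $\eps>0$, only $o(n)$ of them have $|v-v'|>\eps$.

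\begin{lemma}\label{lem:label}
Let $\varphi$ be a real Borel function of the label.
\begin{itemize}
\item[(a)] Suppose the random measures $n^{-1}\sum\delta_{(\ell,v)}$ are tight. Then $v\approx\varphi(\ell)$ if and only if all their limits in distribution are carried by the graph of $\varphi$.
\item[(b)] If $v\approx\varphi(\ell)$, at most $\eps(\delta)n+o(n)$ customers have both $\varphi(\ell)\ne0$ and $|v|\le\delta$, where $\eps(\delta)\to0$ as $\delta\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
A Borel set $F$ of types contains $n\eta(F)+o(n)$ customers, and has mass at most $\eta(F)$ under any limit. Statement (a) is clear for continuous $\varphi$. By Lusin's theorem, $\varphi$ can be made continuous by changing it on a set of types of arbitrarily small $\eta$-measure, which gives the general case. For (b), take $F=\{z: 0<|\varphi(z,\pi)|\le2\delta\text{ for some }\pi\}$.
\end{proof}

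\section{Local limits}\label{sec:local}

We consider configurations $X^n$ built from the $n$-th network, whose finite nonzero coordinates are epochs, each epoch occurring a bounded number of times. Let $X^n_t$ be the image of $X^n$ under $v\mapsto n(v-t)$, applied to every coordinate, and let
\[
\Em^n=\int_0^\infty\delta_{(t,X^n_t)}\,e^{-t}\,dt .
\]

\begin{definition}
The sequence $X^n$ is \emph{locally ergodic} if $\Em^n$ converges in probability to a deterministic measure $e^{-t}dt\,\PP_t$, where $\PP_t$ is stationary and ergodic for almost every $t$.
\end{definition}

Given a finite Borel partition of $\Z$ that separates the entry stations, the \emph{exogenous stream} of a cell is the set of pairs (entry time, deadline) of the customers with type in that cell.

\begin{lemma}\label{lem:local}
\begin{itemize}
\item[(a)] The mean measures $\EE\,\Em^n$ are tight. Each limit has the form $e^{-t}dt\,\PP_t$, with $\PP_t$ stationary for almost every $t$. Let $Y^n$ be a component, $f$ a continuous function with compact support in $(0,\infty)$, and $\chi$ a bounded continuous translation invariant function on $\{v\in\HH_d: v_k\in\R\}$. Along the corresponding subsequence,
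\begin{equation}\label{eq:rate}
\EE\Bigl[\frac1n\sum_{v\in Y^n}f(v_k)\chi(nv)\Bigr]\longrightarrow\int f(t)\,\EE_t\Bigl[\sum_{v\in Y,\ v_k\in[0,1]}\chi(v)\Bigr]dt .
\end{equation}
If $X^n$ is locally ergodic, this holds in probability without the expectation on the left.
\item[(b)] For any partition as above, the exogenous streams are jointly locally ergodic. Their limits are independent homogeneous Poisson processes on the lines $\R\times\{+\infty\}$ and $\{-\infty\}\times\R$.
\item[(c)] Local ergodicity is preserved when one appends a clock independent of $X^n$. It is also preserved when one appends the pieces obtained by splitting a stream of customers according to independent, identically distributed choices.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The number of epochs within $R/n$ of $t$ is a sum of three Poisson variables whose means converge in $L^1_{\rm loc}(dt)$. It is therefore uniformly integrable for $dt\otimes\PP$ on compact intervals, and tightness follows. Translating $X^n_t$ by a fixed amount moves $t$ by $O(1/n)$, which gives stationarity. Take $\psi$ continuous with compact support and integral $1$. The normalized sum in \eqref{eq:rate} differs by $o(1)$ in $L^1$ from
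\[
\int f(t)\sum_{v\in Y^n_t}\psi(v_k)\chi(v)\,dt .
\]
The inner sum is a continuous function of the configuration and is uniformly integrable. Both assertions follow.

(b) The normalized intensities of entry times and of deadlines converge in $L^1$. Since $D_j>0$, the mean number of customers whose initial credit is below $R/n$ is $o(n)$. So the intensity measures of the streams seen from $t$ converge vaguely, in measure with respect to $t$, to those of the stated Poisson processes. This identifies the limit of $\EE\,\Em^n$. If $\varphi$ is bounded, continuous and local, adding one customer changes $\Em^n(f\otimes\varphi)$ by $O(1/n)$. By the Efron--Stein inequality for Poisson processes, its variance is $O(1/n)$.

(c) One tick, or one choice, changes $\Em^n(f\otimes\varphi)$ by $O(1/n)$, so the conditional variance given $X^n$ tends to $0$. It suffices to take for $\varphi$ a Laplace functional. For a splitting, its conditional mean is a Laplace functional of $X^n_t$. For a clock, it is such a functional times a deterministic bounded function of $t$, which converges in measure to the Laplace functional of a Poisson process of rate $\mu_i(t)$. The conditional means therefore converge. The limit is $\PP_t$, enlarged by an independent splitting or an independent Poisson process.

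Under this law, a local function and the translate by $u$ of another one are conditionally independent given the original configuration, outside an event whose probability vanishes as $u\to\infty$. The Ces\`aro criterion for ergodicity is thus inherited from $\PP_t$.
\end{proof}

\begin{remark}\label{rem:order}
By (b) and (c), distinct epochs remain distinct in the limit. Append all epochs to a sequence of configurations, and realize its convergence almost surely. Then the order and the coincidences among the coordinates in a bounded interval are eventually those of the limit. In particular, a customer with a finite deadline can be followed from one component to another in the limit.
\end{remark}

Fix a station and drop its index. Let $A^n$ be the set of pairs $(a,x)$ of the customers that reach it on time, and let $C^n$ be its clock. Its \emph{output} $O^n$ is the set of pairs (end of service, deadline) of the customers it serves. Some customers of $A^n$ are \emph{marked}, and $B^n$ is the set of their deadlines. In the rest of this section, $X^n$ is a locally ergodic configuration with $A^n,B^n,C^n$ among its components, and $C^n$ is independent of $(A^n,B^n)$.

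In the limit at time $t$, the clock has rate $\mu=\mu(t)$, and we distinguish three families of points of $A$:
\begin{gather*}
U=\{a\in\R,\ x\in\R\},\qquad V=\{a\in\R,\ x=+\infty\},\\
W=\{a=-\infty,\ x\in\R,\ \text{marked}\}.
\end{gather*}
Their densities $\rho_U,\rho_V,\rho_W$ are deterministic functions of $t$. Let $M_L$ be the maximal size of a matching between the ticks and the customers of $U$ whose window lies in $[0,L]$. By the superadditive ergodic theorem, $M_L/L$ converges almost surely to a constant $\kappa=\kappa(t)\le\mu$. We put
\[
g=\mu-\kappa ,
\]
which is the capacity left unused by $U$.

\begin{proposition}\label{pro:local}
Assume that
\begin{itemize}
\item[(i)] $x-s\approx0$ for the marked customers, and for each $R$ only $o(n)$ unmarked customers have $x-s\le R/n$;
\item[(ii)] $\bar Q^n$ converges locally uniformly to a deterministic continuous function $\bar Q$.
\end{itemize}
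Then $(X^n,O^n)$ is locally ergodic.
\end{proposition}

\begin{proof}
Append to $X^n$ the output, the set $Y^n$ of triples $(a,s,x)$ of the customers of $A^n$, and the marked part of $Y^n$. Take a limit $e^{-t}dt\,\PP_t$ of the mean measures. All statements below hold for almost every $t$, $\PP_t$-almost surely. We shall prove that $O$ is a function of $X$.

By Remark~\ref{rem:order}, the limit obeys the rules of the station at all finite times, with no specified order among infinite deadlines. The server is busy when a service has started at or after the last tick. The output is obtained from the points of $Y$ with $s<x$ by replacing $s$ with the next tick, or with $-\infty$ if $s=-\infty$.

Let $\F_0$ be generated by $A$, $B$, the negative ticks and the points of $Y$ with $s<0$. Then
\begin{equation}\label{eq:indep}
\text{the positive ticks are Poisson of rate $\mu>0$ and independent of }\F_0 .
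\end{equation}
Indeed, the independence holds for each $n$ and $t$. It passes to the limit because restriction to an open set is vaguely continuous and the law of $C^n_t$ converges in measure with respect to $t$.

Call a tick \emph{void} if it starts no service, and the configuration \emph{saturated} if it has no void tick. Let $W'$ be the family of customers with $a=-\infty$ and $s,x\in\R$. By (i), $W'\subset W$. Let $\rho'$ be the density of $W'$, and $h$ the density of the service starts of customers with $x=+\infty$. These two densities may be random.

\smallskip
\emph{Step 1: one of the following three cases occurs.}
\begin{equation}\label{eq:cases}
\begin{array}{lll}
W'\ne\emptyset,&\text{saturated},&h=0\text{ and }\rho'>g;\\
W'=\emptyset,&\text{saturated},&h=g;\\
W'=\emptyset,&\text{not saturated},&h=\rho_V<g.
\end{array}
\end{equation}
Let $\kappa'$ be the density of the served customers of $U$. In a saturated configuration they are matched to ticks, so $\kappa'\le\kappa$. If $W'=\emptyset$, then $\kappa'\ge\kappa$. To see this, feed a clocked queue with the positive ticks and the customers of $U$ whose deadline is in $[0,L]$. By \eqref{eq:mono}, each of these customers that waits in the station at a positive time also waits in the clocked queue. The station thus loses no more of them than the clocked queue does, and the latter serves at least $M_L$ of them.

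Suppose $W'\ne\emptyset$. The exit times of $W'$ are unbounded above, so a customer of $W'$ is waiting at all times. Every tick therefore starts the service of a customer of $U\cup W'$. Hence $h=0$, and the served customers of $W'$ have density $\mu-\kappa'\ge g$. Consider the event that a customer of $W'$ waits at time $0$ and that none was lost before. It belongs to $\F_0$. If it had positive probability, then by \eqref{eq:indep} there would be, with positive probability, no tick between $0$ and the deadline of that customer. The loss times of $W'$ would then form a nonempty set bounded below, which is impossible. So the lost customers of $W'$ have positive density, and $\rho'>g$.

If $W'=\emptyset$ and the configuration is saturated, then $\kappa'=\kappa$ and $h=\mu-\kappa=g$.

If it is not saturated, the void ticks are unbounded in both directions, and nobody waits at a void tick. So $a$ is finite exactly when $s$ is, and $h=\rho_V$. The event that the server is idle at $0$ and that no earlier tick found it idle belongs to $\F_0$. It is negligible by the same argument as above, since a tick may precede the next arrival. Hence the ticks that find the server idle have positive density. Service starts correspond bijectively to the other ticks, so $h+\kappa\le h+\kappa'<\mu$.

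\smallskip
\emph{Step 2: $W'=W$ if $\rho_W>g$, and $W'=\emptyset$ otherwise.}
The second assertion follows from \eqref{eq:cases}, since $\rho'\le\rho_W$. For the first, let $\chi_R(v)=(v-R)^+\wedge1$ and let $f\ge0$ be as in \eqref{eq:rate}. By (i),
\[
\EE\,\frac1n\sum_{\text{marked}}f(x)\chi_R(n(x-s))\le\EE\,\frac1n\sum_{Y^n}f(s)\chi_R(n(x-s))+o(1).
\]
Apply \eqref{eq:rate} and let $R\to\infty$. As $f$ is arbitrary, we obtain the first inequality in
\[
\EE_t[\rho_W-\rho']\le\EE_t[h]\le g\,\PP_t[W'=\emptyset],
\]
and the second comes from \eqref{eq:cases}. The left side is at least $\rho_W\PP_t[W'=\emptyset]$. If $\rho_W>g$, this forces $\PP_t[W'=\emptyset]=0$, then $\rho'=\rho_W$, and so $W'=W$.

\smallskip
\emph{Step 3: saturation is not random.}
If $\rho_W>g$, the configuration is saturated by Steps 1 and 2. If $\bar Q_t>0$, it is saturated by (ii). If $\rho_V\ge g$, it is saturated by \eqref{eq:cases}. There remains the case
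\begin{equation}\label{eq:idle}
\rho_W\le g,\qquad\bar Q_t=0,\qquad\rho_V<g .
\end{equation}
By \eqref{eq:rate}, $\bar Q$ is locally absolutely continuous, and its derivative is the mean density of the arrival times minus that of the exit times. Here $W'=\emptyset$, so this derivative is $(\rho_U+\rho_V)-(\rho_U+\EE_t[h])$. It vanishes almost everywhere on $\{\bar Q=0\}$. Hence $\EE_t[h]=\rho_V$, and \eqref{eq:cases} shows that the configuration is almost surely not saturated.

\smallskip
\emph{Step 4: $O$ is a function of $X$.}
In the case \eqref{eq:idle}, start an empty station at time $y$ and run it with the later arrivals and ticks. Order the states of a station by the busy indicator and by inclusion of the multisets of waiting deadlines. By \eqref{eq:mono}, every event preserves this order. The new station is therefore empty after the first void tick following $y$, and from then on it has the same state as the true one. Letting $y\to-\infty$ determines $O$ from $X$.

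In the other cases the configuration is saturated. The family $U\cup W'$ is a function of $(A,B)$ by Step 2. Its customers have finite exit times and evolve as in a clocked queue. Let $s^y$ be their exit times in the clocked queue obtained by deleting the ticks before $y$. This is well defined because the deadlines are locally finite. At time $y$ this queue has the largest possible waiting set, so \eqref{eq:mono} gives $s\le s^{y'}\le s^y$ for $y'<y$. Put $s^*=\lim_{y\to-\infty}s^y$, a function of $X$. We claim that $s=s^*$.

If a positive tick serves a deadline at most $L$ in the true queue, it also does so in the queue defining $s^0$. Consequently
\[
\#\{s^*<x,\ x\in[0,L]\}\ \ge\ \#\{s^0<x,\ x\in[0,L]\}\ \ge\ \#\{0<s<x\le L\}.
\]
The density of $\{s^*<x\}$ is thus at least that of the larger family $\{s<x\}$, and the two families coincide. Now the event that some customer has $s<0<s^*$ belongs to $\F_0$. If it had positive probability, then by \eqref{eq:indep} such a customer would, with positive probability, see no tick in $(0,x)$. It would have $s<x=s^*$, a contradiction. By stationarity the same holds with any rational time in place of $0$, which proves the claim.

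We have shown that $O=\Phi_t(X)$, where $\Phi_t$ is one of three measurable maps commuting with translations. The choice depends only on $\rho_V,\rho_W,g$ and $\bar Q_t$, and not on the subsequence. The random measures $\Em^n$ of $(X^n,O^n)$ are tight because their means are. Any limit in distribution is carried by $\{O=\Phi_t(X)\}$ and has a prescribed deterministic $(t,X)$-marginal. It is therefore unique and deterministic. Its time sections are factors of ergodic laws, hence ergodic.
\end{proof}

\begin{corollary}\label{cor:short}
Assume {\rm(i)} with $x-a$ in place of $x-s$, and feed a clocked queue with the marked customers only. Then every bounded interval $I$ contains $n\int_Ic+o(n)$ unused ticks, where
\begin{equation}\label{eq:c}
c=(g-\rho_W)^+ .
\end{equation}
\end{corollary}

\begin{proof}
Let each unused tick serve a fictitious customer with $a=-\infty$ and $x=+\infty$. We obtain a station that is always saturated. By assumption all customers of $U$ are marked, so in the limit its customers with finite deadline are those of $U\cup W$. Steps 1, 2 and 4 apply without their unsaturated case, which is the only place where they use $V$. The output is therefore locally ergodic. The deadlines of the served marked customers have density $\mu$ if $\rho_W>g$, and $\kappa+\rho_W$ otherwise. In both cases this is $\mu-c$. We conclude by Lemma~\ref{lem:local}(a), since $s\approx x$ for these customers.
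\end{proof}

\section{Fluid limit}\label{sec:fluid}

\begin{theorem}[Fluid limit theorem for acyclic EDF networks]\label{thm:fluid}
Assume that the network is acyclic and that Hypothesis~\ref{hyp} holds. For every station $i$, the measures $\alpha^n_i$ and $\gamma^n_i$ converge in probability to deterministic measures $\alpha_i$ and $\gamma_i$. The profile $\bar\nu^{i,n}$ converges in probability, uniformly on $[0,T]$, to the continuous path $\bar\nu^i$ that they define through \eqref{eq:profile}. These limits are determined, station after station, by
\begin{align}
\alpha_i&=\alpha^{\rm ex}_i+\sum_{j<i}p_{ji}\gamma_j,\label{eq:F1}\\
\bar\nu^i_t((0,y-t])&=\Delta_{\alpha_i,c_i}(t,y)-\Delta_{\alpha_i,c_i}(t,t),\qquad0<t\le y,\label{eq:F2}\\
\gamma_i(s\le t)&=\int_0^t\theta_i(u)\,du .\label{eq:F3}
\end{align}
Here $c_i$ is the function \eqref{eq:c} obtained by marking the customers whose limiting arrival time at $i$ is their deadline. The function $\theta_i$ is the density of the departures in Proposition~\ref{pro:local}, obtained by marking those whose limiting exit time at $i$ is their deadline.
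\end{theorem}

\begin{proof}
We prove the following two statements by induction on $i=1,\dots,K+1$.
\begin{itemize}
\item[(A)] For every partition of $\Z$ as in Section~\ref{sec:local}, the exogenous streams, together with the outputs of the stations $j<i$ split by destination, are locally ergodic.
\item[(B)] For $j<i$, $\gamma^n_j$ tends to a deterministic measure $\gamma_j$ that charges no antichain. Moreover, the exit time at $j$ satisfies $s\approx\sigma_j(\ell)$ for some Borel function $\sigma_j$.
\end{itemize}
For $i=1$ this is Lemma~\ref{lem:local}(b). Assume (A) and (B), and consider station $i$.

\smallskip
\emph{Step 1: the input.}
Since $\mu_j>0$ almost everywhere, the gaps between ticks vanish uniformly on bounded intervals. So $a\approx a_i(\ell)$, where $a_i(\ell)$ is the entry time or the limiting exit time at the preceding station. The law of large numbers for the routing gives $\alpha^n_i\to\alpha_i$, with $\alpha_i$ as in \eqref{eq:F1}. This measure is carried by $\{a\le x\}$. It charges no antichain in $\{a>0\}$, by (B) and because a line of slope $1$ meets an antichain at most once. Apart from the mass at $a=0$, its marginals are absolutely continuous, as the coordinates are epochs.

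Mark the customers whose label lies in a Borel set $\mathcal B$. Refine any given partition so that each set $\{z:(z,\pi)\in\mathcal B\}$ is a union of cells. Then $A^n$ is the part in $\{a<x\}$ of a sum of streams from (A). Whether a deadline of $A^n$ belongs to $B^n$ depends only on which of the streams in (A) contain it. By Remark~\ref{rem:order}, these operations commute with the passage to the limit. As the network is acyclic, the clock of $i$ is independent of all these streams. By Lemma~\ref{lem:local}(c), appending $A^n,B^n,C^n$ gives a configuration $X^n$ of the kind considered in Section~\ref{sec:local}.

\smallskip
\emph{Step 2: the buffer.}
Call an on-time customer \emph{short} if $a_i(\ell)=x(z)$, and \emph{long} otherwise. Apply Lemma~\ref{lem:label}(b) to $x-a$. It shows that the normalized counting measure of the long customers tends to the restriction $\alpha^\circ$ of $\alpha_i$ to $\{a<x\}$. It also shows that Corollary~\ref{cor:short} applies when the short customers are marked. Let $c_i$ be the resulting function. We claim that, for the matching problem with all on-time customers and for $0<t\le y$,
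\begin{equation}\label{eq:M}
\frac{M^n(t,y)}n\longrightarrow\int_0^t(\mu_i-c_i)+\alpha^\circ(a\le t,\ x\le y)-\Delta_{\alpha_i,c_i}(t,y).
\end{equation}
Note that a fixed time lies in only $o(n)$ windows of short customers.

For the lower bound, match the short customers by their own clocked queue. Up to $o(n)$, this yields $n\int_0^t(\mu_i-c_i)$ pairs with tick at most $t$ and deadline at most $y$. Then match the long customers to the unused ticks, and apply Proposition~\ref{pro:match} along almost surely convergent subsequences.

For the upper bound, take any matching of short customers to the ticks of an interval $[t_1,t_2]$. After removing $o(n)$ pairs, it can be joined to the pairs made before $t_1$ by the clocked queue of the short customers. That queue is optimal on $[0,t_2]$, so the matching has at most $n\int_{t_1}^{t_2}(\mu_i-c_i)+o(n)$ pairs. Now let $J,J'$ be as in the proof of Proposition~\ref{pro:match}, and let $w$ be the measure of cut windows associated with $\alpha^\circ$. A matched pair has its tick in $J'$, or has a short customer and a tick outside $J'$, or has a long customer whose cut window is not contained in $J'$. Hence
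\[
\frac{M^n(t,y)}n\le\int_{J'}\mu_i+\int_{[0,t]\setminus J'}(\mu_i-c_i)+w(\not\subset J)+o(1).
\]
Shrinking $J'$ to $J$ and optimizing over $J$ proves \eqref{eq:M}.

By Lemma~\ref{lem:comp}, the number of customers waiting at time $t$ with deadline at most $y$ is within $1$ of
\[
n\,\alpha^n_i(a\le t<x\le y)-M^n(t,y)+M^n(t,t).
\]
Divided by $n$, it tends to the right side of \eqref{eq:F2}. Let $\beta^n=n^{-1}\sum\delta_{(s,x)}$, the sum running over all customers that reach $i$. Then $\beta^n(s\le t,\,x\le y)$ is $\alpha^n_i(a\le t,\,x\le y)$ minus this normalized number, which is zero for $y<t$. So $\beta^n$ tends to a deterministic measure $\beta$. At most one exit time is $0$ and the others are epochs, so both marginals of $\beta$ are absolutely continuous. In particular $\bar Q^{i,n}_t=\alpha^n_i(a\le t)-\beta^n(s\le t)$ satisfies condition (ii) of Proposition~\ref{pro:local}.

\smallskip
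\emph{Step 3: the exit time is a function of the label.}
Let $\Pi$ be a limit in distribution of $n^{-1}\sum\delta_{(\ell,a,s,x)}$. It is carried by $\{a\le s\le x\}$, and its $(a,x)$- and $(s,x)$-marginals are $\alpha_i$ and $\beta$. No two customers satisfy
\begin{equation}\label{eq:overtake}
a<s'<s\quad\text{and}\quad x<x' .
\end{equation}
Otherwise $s'<s\le x<x'$, and the second customer would start service while the first, more urgent, is waiting. The condition is open, so no two points in the support of $\Pi$ satisfy it either.

We first show that $\beta(N)=0$ for every antichain $N$. The part of $\{(s,x)\in N\}$ where $s=a$ has $\Pi$-measure at most $\alpha_i(N\cap\{a>0\})+\beta(s=0)=0$. Next fix a rational $r$, and consider the points of the support with $a<r<s$ and $(s,x)\in N$. Since \eqref{eq:overtake} is excluded and $N$ is an antichain, any two of them have the same $s$ or the same $x$. Their pairs $(s,x)$ thus lie on one horizontal or vertical line, which is $\beta$-negligible. Summing over $r$ gives $\beta(N)=0$.

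For $a\le x$, define
\[
\Sigma(a,x)=\sup\bigl\{v\in[a,x]:\ \beta\bigl((a,v)\times(x,\infty)\bigr)=0\bigr\},
\]
and put $\Sigma(a,x)=a$ for $a>x$. As \eqref{eq:overtake} is excluded, $s\le\Sigma(a,x)$ on the support of $\Pi$. If $s<r<\Sigma(a,x)$ with $r$ rational, then $(s,x)$ belongs to
\[
\bigl\{(s,x)\in\operatorname{supp}\beta:\ s<r,\ \beta\bigl((s,r)\times(x,\infty)\bigr)=0\bigr\}.
\]
This set is an antichain, because a negligible open set does not meet the support. Hence $s=\Sigma(a,x)$, $\Pi$-almost everywhere. By Lemma~\ref{lem:label}(a), used in both directions, $s\approx\sigma_i(\ell):=\Sigma(a_i(\ell),x(z))$.

\smallskip
\emph{Step 4: the output.}
Now mark the customers with $\sigma_i(\ell)=x(z)$. Lemma~\ref{lem:label}(b) gives condition (i) of Proposition~\ref{pro:local}, so $(X^n,O^n)$ is locally ergodic. Splitting $O^n$ by destination, Lemma~\ref{lem:local}(c) yields (A) for $i+1$. By Lemma~\ref{lem:local}(a), the first marginal of $\gamma^n_i$ tends to $\theta_i(t)\,dt$.

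The measure $\gamma^n_i$ is the restriction of $\beta^n$ to the open set $\{s<x\}$. Any limit of $\gamma^n_i$ is thus dominated by $\beta$ and equal to $\beta$ on $\{s<x\}$. The rest of it lies on the diagonal, and is determined by the first marginal. So $\gamma^n_i$ has a deterministic limit $\gamma_i\le\beta$, determined by \eqref{eq:F1}--\eqref{eq:F3}. This proves (B) for $i+1$ and completes the induction.

\smallskip
Finally, let $f$ be bounded and Lipschitz. By \eqref{eq:profile}, $\cro{\bar\nu^{i,n}_t,f}\to\cro{\bar\nu^i_t,f}$ for each $t\ge0$. The increment of the left side over $(u,t]$ is at most a constant times
\[
(t-u)\,\alpha^n_i(\R^2_+)+n^{-1}\#\{\text{epochs in }(u,t]\}.
\]
The convergence is therefore uniform on $[0,T]$, and the limit is continuous.
\end{proof}

\section{Networks with feedback}\label{sec:ring}

Let $\sigma$ be any positive random variable of mean $1$. Place $2m$ stations $0,\dots,2m-1$ on a ring, with service durations that are i.i.d.\ copies of $\sigma/n$. A served customer moves to the next station, except that after stations $m-1$ and $2m-1$ it leaves the network with probability $1/3$. There are no exogenous arrivals. The initial deadlines form independent Poisson processes of intensities $nq_j$, where
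\[
q_0=q_m=\tfrac34\,\car_{[0,1]},\qquad q_j=0\ \text{ otherwise}.
\]
For exponential $\sigma$, Hypothesis~\ref{hyp} holds.

Stations $0$ and $m$ can each serve their own customers in time, but not those of the other as well. If station $m$ falls behind, the customers it serves have almost no credit left and expire before reaching station $0$. Station $0$ then stays ahead and keeps station $m$ overloaded. The two roles can of course be exchanged.

\begin{theorem}[Failure of the fluid limit]\label{thm:ring}
For every law of $\sigma$ there is an $m$ such that the following holds, with $\Xi^n=\bar P^{m,n}_{1/2}-\bar P^{0,n}_{1/2}$.
\begin{itemize}
\item[(a)] We have $\liminf_n\PP[\Xi^n\ge1/10]=\liminf_n\PP[\Xi^n\le-1/10]>0$. No subsequence of the profile processes has a deterministic limit.
\item[(b)] There are initial intensities $nq^n_j$, with $\|q^n_j-q_j\|_1=O(1/n)$, for which neither $\Xi^n$ nor the profile processes converge in distribution.
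\end{itemize}
For exponential services one can take $m=28$.
\end{theorem}

\begin{proof}
Multiply time by $n$. Fix $H>0$, and let $\PP^H$ be the law of the network whose initial intensities are $\frac34\car_{[H,n]}$ at station $0$ and $\frac54\car_{[0,H)}+\frac34\car_{[H,n]}$ at station $m$. We first show that, for suitable $m$ and $H$,
\begin{equation}\label{eq:PH}
\liminf_n\PP^H[\Xi^n\ge1/10]\ge3/4 .
\end{equation}

\emph{Step 1: auxiliary variables.}
Realize the initial deadlines at station $0$ as the points in $[H,n]$ of a Poisson process $\xi$ of rate $3/4$ on $\R_+$. Such a customer is on its \emph{first leg} until it first completes a service at station $m-1$. Toss in advance the coin that decides whether it then continues. The deadlines of those that continue, together with the initial deadlines at station $m$, are the points in $[0,n]$ of a Poisson process $Z$ of rate $\frac34+\frac23\cdot\frac34=\frac54$ on $\R_+$.

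Let $0=\tau_0<\tau_1<\cdots$ be the partial sums of the service durations at station $m$. Put $y_{-1}=0$ and
\begin{equation}\label{eq:yk}
y_k=\min\{y\in Z:\ y>\tau_k\vee y_{k-1}\}.
\end{equation}
These are the departure times of a GI/M/1 queue with arrival times $\tau_k$ and service rate $5/4$. The sojourn times $y_k-\tau_k$ are dominated by their stationary ergodic version, whose law is exponential with some parameter $b>0$; see \cite{Asm}. In particular $y_k/\tau_k\to1$ almost surely.

Number the services at station $m$ from $0$. Assign in advance to the customer receiving service number $k$ its next service durations at the stations $m+1,\dots,2m-2$, and let $T_k$ be their sum. The $T_k$ are i.i.d.\ and independent of $Z$ and the $\tau_k$. By the ergodic theorem,
\[
N(t):=\#\{k:\ \tau_k\le t,\ T_k<y_k-\tau_k\}
\]
satisfies $\limsup N(t)/t\le(\EE e^{-b\sigma})^{m-2}$ almost surely. Choose $m\ge3$ such that
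\[
m\,(\EE e^{-b\sigma})^{m-2}<1/10 .
\]
In the exponential case $b=1/4$ and $\EE e^{-b\sigma}=4/5$, so $m=28$ is suitable.

For $j<m$, let $S_j(v)$ be the number of services that station $j$ completes in $v$ units of busy time. Then $\delta(t):=\max_{j<m}\sup_{v\le t}|S_j(v)-v|$ is almost surely $o(t)$. The laws of $\xi$ and of $(Z,\tau,T,S)$ do not depend on $H$. For $H$ large enough, the following therefore hold together with probability at least $3/4$:
\begin{align}
\xi([0,x])&\le0.8\,x&&\text{for all }x\ge H,\label{eq:G1}\\
m\,(2\delta(t)+N(t))&\le t/10&&\text{for all }t\ge0.9H,\label{eq:G2}\\
0.9\,y_k&<\tau_k&&\text{whenever }y_k\ge H.\label{eq:G3}
\end{align}
We work on this event, with $n\ge2H$. We also assume $\xi([H,n])\ge n/2$, which has probability tending to $1$.

Let $\zeta$ be the smallest number $0.9x$ such that an initial customer of station $0$ with deadline $x$ has not completed its first leg by time $0.9x$, with $\zeta=\infty$ if there is none. Put $t=\zeta\wedge(n/2)$. No customer is lost on its first leg during $[0,t]$.

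\smallskip
\emph{Step 2: at most $N(t)$ customers are routed to station $0$ during $[0,t]$.}
We show by induction that, if $\tau_k\le t$, station $m$ starts at time $\tau_k$ the service of a customer with deadline at most $y_k$. By \eqref{eq:G3}, $y_k<n$, so $y_k$ is the deadline of a customer. If this customer comes from station $0$, then $y_k\ge H$ and $0.9y_k<\tau_k\le\zeta$, so it has reached station $m$ before $\tau_k$. In either case it has not been served there, since earlier services had deadlines at most $y_{k-1}$, and it has not expired. It is thus available at $\tau_k$, which proves the assertion.

To be routed to station $0$, the customer served at $\tau_k$ must start service at station $2m-1$ before its deadline. This requires $\tau_k+T_k<y_k$, and the bound follows.

\smallskip
\emph{Step 3: $\zeta>n/2$.}
For $0\le j<m$, let $F_j(v)$ be the number of first-leg services completed at station $j$ by time $v$. Put $F_{-1}\equiv\xi([H,n])$ and $e=2\delta(t)+N(t)$. We claim that
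\[
F_j(v)\ge v-(j+1)e,\qquad0\le v\le t,\quad-1\le j<m .
\]
This is true for $j=-1$. For $j\ge0$, let $u$ be the supremum of the times in $[0,v]$ at which station $j$ holds no first-leg customer, with $u=0$ if there is none. At such times $F_j=F_{j-1}$, so $F_j(u)\ge u-je$ by induction. The server is busy on $(u,v]$ and completes at least $v-u-2\delta(t)$ services there. By Step 2, at most $N(t)$ of them are not first-leg services. The claim follows.

Suppose that $\zeta=0.9x\le n/2$. By \eqref{eq:G2} and \eqref{eq:G1},
\[
F_{m-1}(\zeta)\ge0.9\,\zeta=0.81\,x>\xi([0,x]).
\]
First-leg customers cross each station in the order of their deadlines. So the customer with deadline $x$ has completed its first leg by time $\zeta$, a contradiction.

\smallskip
\emph{Step 4: conclusion.}
We now have $t=n/2$. All customers of $Z$ with deadline at most $t$ reach station $m$, so the number of losses there by time $t$ is at least
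\[
Z([0,t])-\#\{k:\tau_k\le t\}=n/8+o(n).
\]
The number of losses at station $0$ is at most $N(t)\le t/(10m)\le n/60$. Since $1/8-1/60>1/10$, this proves \eqref{eq:PH}.

The law $\PP^H$ differs from $\PP$ only through the Poisson intensities on $[0,H]$. It has a square integrable density $\phi$ with respect to $\PP$, and $\EE[\phi^2]$ does not depend on $n$. By the Cauchy--Schwarz inequality,
\[
\PP[\Xi^n\ge1/10]\ge\PP^H[\Xi^n\ge1/10]^2/\EE[\phi^2].
\]
A half-turn of the ring preserves $\PP$ and changes the sign of $\Xi^n$. This gives the inequality in (a). For (b), use $\PP^H$ when $n$ is even, and its image under the half-turn when $n$ is odd. A limit law of $\Xi^n$ would give mass at least $3/4$ to each of two disjoint closed sets.

Return to the original time scale. The profiles have jumps of size $O(1/n)$, and at time $1/2$ they give mass at most $3\eps+o(1)$ to $[-\eps,\eps]$. Convergence of the profile processes along a subsequence therefore implies that of $\Xi^n$, to a constant if their limit is deterministic. The statements about the profiles follow.
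\end{proof}

\section{Applications}\label{sec:appli}

\subsection*{The M/M/1/1+GI-EDF queue}
At a station without predecessor, $U$ is empty and $c_i=\mu_i$. The local analysis is not needed to find its profile, and the initial condition may be arbitrary. We record the result for comparison with \cite{DM}. Under regularity assumptions the convergence is known \cite{ABK1,ABKR}, and $R$ below is the loss function found in \cite{ABK1}.

\begin{corollary}
Consider one station without feedback, with constant rates $\lambda$ and $\mu$. In Hypothesis~\ref{hyp}, replace the first item by the convergence of the initial profile to a finite deterministic measure $\bar\nu_0$ carried by $(0,\infty)$. Put
\[
\Gamma(v)=\int_0^v\bigl(\lambda\,\PP[D\le u]-\mu\bigr)\,du,\qquad R(u)=\sup_{0\le v\le u}\bigl\{\bar\nu_0((0,v])+\Gamma(v)\bigr\}.
\]
Then the profile converges in probability, uniformly on $[0,T]$. Its limit satisfies $\bar\nu_t((-\infty,y-t])=R(y)$ for $0\le y<t$, and for $y\ge t$,
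\[
\bar\nu_t((-\infty,y-t])=\max\Bigl\{\bar\nu_0((0,y])+\Gamma(y),\ \sup_{0\le u\le t}\bigl(R(u)+\Gamma(y-u)\bigr)\Bigr\}-\Gamma(y-t).
\]
\end{corollary}

\begin{proof}
Suppose a customer is lost in the clocked queue but not in the station. By Lemma~\ref{lem:comp}, its window lies in one busy period of the station, and the two waiting sets agree for the rest of that period. Up to time $T$, at most $T/\delta$ such customers have a window longer than $\delta$. Since the limiting credits are positive, the two systems differ by $o(n)$ customers. By Proposition~\ref{pro:match}, $\bar\nu^n_t((-\infty,y-t])\to\Delta_{\alpha,\mu}(t,y)$ when $t>0$ and $y$ is not an atom of $\bar\nu_0$. Uniformity follows as in Theorem~\ref{thm:fluid}.

The components of $J$ contribute additively to \eqref{eq:Delta}. For $y\ge t$, a component $[u,v]$ contributes $\Gamma(v-u)$ if $v<t$, and $\Gamma(y-u)-\Gamma(y-t)$ if $v=t$. When $u=0$, one must add $\bar\nu_0((0,v])$ in the first case and $\bar\nu_0((0,y])$ in the second. The function $\Gamma$ is convex and vanishes at $0$, so it is superadditive. The components that do not contain $t$ may thus be merged into one interval starting at $0$, which gives the formula. For $y<t$, the same merging applies with $J\subset[0,y]$.
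\end{proof}

For $\bar\nu_0=\delta_d$, $D=d$ and $d^{-1}<\mu<\lambda$, we recover the loss process of \cite{DM}, namely $R(t)=(1+\lambda(t-d)-\mu t)^+$ for $t\ge d$.

\subsection*{Two stations in tandem}
With two stations, the limits of the data no longer determine the limit of the network. The next example confirms the sensitivity anticipated in \cite{AS}. Let $p_{12}=1$, take exponential services with $\mu_1=1<\mu_2$, and suppose there are no exogenous arrivals. Station $2$ starts empty. Station $1$ starts with Poisson deadlines of intensity $n\lambda\car_{[0,1]}$, where $\lambda>1$.

\begin{proposition}\label{pro:tandem}
For $0<t<1$, we have $\lim_n\bar P^{2,n}_t\ge(1-1/\lambda)\,t$, whatever the value of $\mu_2$. If every deadline is rounded up to a multiple of $n^{-1/2}$, the initial profiles have the same limits, but $\bar P^{2,n}_t\to0$.
\end{proposition}

\begin{proof}
The first limit exists by Theorem~\ref{thm:fluid}. Multiply time by $n$, and define $y_k$ by \eqref{eq:yk} from the deadlines and service durations of station $1$. As long as $y_k\le n$, the service starting at $\tau_k$ has deadline $y_k$. That customer is late at station $2$ if $y_k\le\tau_{k+1}$, that is, if the next arrival finds the associated M/M/1 queue empty. This happens with asymptotic frequency $1-1/\lambda$.

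Return to the original time scale and round the deadlines. All but $o(n)$ of the ticks of station $1$ in $[0,1]$ fall more than $n^{-3/4}$ before the next multiple of $n^{-1/2}$. A customer that starts service at such a tick has a credit of at least $n^{-3/4}$. Since $\mu_2>1$, Chernoff's bound and a union bound show that, with probability tending to $1$, all services at station $1$ and all busy periods at station $2$ last $O(n^{-1}\log n)$. These customers are therefore all served at station $2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Asm} S.~Asmussen, \emph{Applied Probability and Queues}, 2nd ed., Springer, New York, 2003.

\bibitem{ABK1} R.~Atar, A.~Biswas and H.~Kaspi, \emph{Fluid limits of G/G/1+G queues under the nonpreemptive earliest-deadline-first discipline}, Math. Oper. Res. \textbf{40} (2015), 683--702.

\bibitem{ABK2} R.~Atar, A.~Biswas and H.~Kaspi, \emph{Law of large numbers for the many-server earliest-deadline-first queue}, Stochastic Process. Appl. \textbf{128} (2018), 2270--2296.

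\bibitem{ABKR} R.~Atar, A.~Biswas, H.~Kaspi and K.~Ramanan, \emph{A Skorokhod map on measure-valued paths with applications to priority queues}, Ann. Appl. Probab. \textbf{28} (2018), 418--481.

\bibitem{AS} R.~Atar and Y.~Shadmi, \emph{Fluid limits for earliest-deadline-first networks}, Stochastic Process. Appl. \textbf{157} (2023), 279--307; arXiv:2009.07169.

\bibitem{DM} L.~Decreusefond and P.~Moyal, \emph{Fluid limit of a heavily loaded EDF queue with impatient customers}, Markov Process. Related Fields \textbf{14} (2008), 131--158; arXiv:math/0512660.

\bibitem{DLS} B.~Doytchinov, J.~Lehoczky and S.~Shreve, \emph{Real-time queues in heavy traffic with earliest-deadline-first queue discipline}, Ann. Appl. Probab. \textbf{11} (2001), 332--378.

\bibitem{GBW} J.~Ghaderi, S.~Borst and P.~Whiting, \emph{Queue-based random-access algorithms: fluid limits and stability issues}, Stoch. Syst. \textbf{4} (2014), 81--156.

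\bibitem{Glover} F.~Glover, \emph{Maximum matching in a convex bipartite graph}, Naval Res. Logist. Quart. \textbf{14} (1967), 313--316.

\bibitem{HK} P.~J.~Hunt and T.~G.~Kurtz, \emph{Large loss networks}, Stochastic Process. Appl. \textbf{53} (1994), 363--378.

\bibitem{KLRS} \L.~Kruk, J.~Lehoczky, K.~Ramanan and S.~Shreve, \emph{Heavy traffic analysis for EDF queues with reneging}, Ann. Appl. Probab. \textbf{21} (2011), 484--545.

\bibitem{Loynes} R.~M.~Loynes, \emph{The stability of a queue with non-independent inter-arrival and service times}, Proc. Cambridge Philos. Soc. \textbf{58} (1962), 497--520.

\end{thebibliography}

\end{document}
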